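\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\nuke}{\mathcal{N}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\rist}{\operatorname{RiSt}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\cro}{\operatorname{cr}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\title{Commensurating actions, simple groups and intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated simple torsion group of intermediate growth with Property FW. We also show that every countable group of locally subexponential growth embeds in a finitely generated group of subexponential growth with Property FW, and that the same holds for amenable groups. The main tool is a characterization of Property FW for alternating full groups of minimal expansive actions with an invariant probability measure. It implies that the infinite finitely presented simple amenable group recently constructed by OpenAI has Property FW. Finally, we remove the hypothesis on germs from the criterion of Matte Bon, Nekrashevych and Zheng for branch groups.
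\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and main applications}
Let a group $G$ act on a set $Y$. A subset $A\subset Y$ is \emph{commensurated} if each of its translates differs from it by finitely many points, and \emph{transfixed} if some $G$-invariant set does. One says that $G$ has \emph{Property FW} if the first condition always implies the second. For finitely generated groups this means that all infinite Schreier graphs are one-ended, or that all cellular actions on $\mathrm{CAT}(0)$ cube complexes fix a point; see \cite{Cor-survey}.

Property FW follows from Property (T), which no infinite amenable group has. Cornulier \cite[Question 1.19(2)]{Cor-FM} asked if an infinite finitely generated amenable group can nevertheless have Property FW. Matte Bon, Nekrashevych and Zheng \cite{MNZ} proved that the Sierpi\'nski carpet group is an example. That group is residually finite, and its amenability is obtained through random walks. Our main theorem replaces amenability by subexponential growth, and at the same time makes the group simple.

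Let $\eta\approx0.8105$ be the real root of $\eta^3+\eta^2+\eta=2$, and let $\alpha=\log2/\log(2/\eta)\approx0.7674$. This is the growth exponent of the first Grigorchuk group \cite{Bar,EZ}.

\begin{introthm}\label{t-main}
There is an infinite finitely generated simple torsion group with Property FW in which the ball of radius $L\ge2$ has at most
\[\exp\big(L^{\alpha}e^{C\sqrt{\log L}}\big)\]
elements, for some constant $C$. In particular, there are groups of intermediate growth with Property FW.
\end{introthm}

The first groups of intermediate growth are due to Grigorchuk \cite{Gri-growth}, and the first simple ones to Nekrashevych \cite{Nek-pal}; bounds of the form $\exp(L^\beta)$, $\beta<1$, for simple groups are proved in \cite{BNZ}. These groups all have Schreier graphs quasi-isometric to a line, so they do not have Property FW. The growth estimates of \cite{Nek-pal,BNZ} make essential use of these graphs.

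Our second theorem says that, within either class, Property FW places no restriction on subgroups.

\begin{introthm}\label{t-embedding}
Every countable amenable group embeds in a finitely generated amenable group with Property FW. Every countable group whose finitely generated subgroups have subexponential growth embeds in a finitely generated group of subexponential growth with Property FW.
\end{introthm}

In another direction, one can ask for a finite presentation. The preprint \cite{OAI} constructs a group $A_m$ of polygon exchanges and proves that it is infinite, finitely presented, simple and amenable. We use that result in the next theorem, and nowhere else.

\begin{introthm}\label{t-fp}
The group $A_m$ has Property FW. Thus there is an infinite finitely presented simple amenable group with Property FW.
\end{introthm}

\subsection*{Main results}
Let a finitely generated group $\Lambda$ act on a Cantor set $X$, with a fixed compatible metric. Write $\Lambda_x$ for the stabilizer of $x$, and $\Lambda^0_x$ for the subgroup of elements acting trivially near $x$. A Schreier graph $\Lambda/H$ is \emph{of germ type} if $\Lambda_x^0\le H\le\Lambda_x$ for some $x$. The extreme cases are the graphs of germs and the orbital graphs. A \emph{cusp} of the action is an infinite family $\K$ of closed subsets of $X$, each with at least two points, such that:
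\begin{enumerate}[label=(C\arabic*)]
\item for every $\varepsilon>0$, only finitely many members of $\K$ have diameter at least $\varepsilon$;
\item for every $g\in\Lambda$, we have $gK\in\K$ for all but finitely many $K\in\K$.
\end{enumerate}
The groups in Theorems \ref{t-main} and \ref{t-fp} are \emph{alternating full groups} $\A(\Lambda,X)$ in the sense of Nekrashevych \cite{Nek-simple}; see \S\ref{s-full}.

\begin{introthm}\label{t-criterion}
Let a finitely generated group $\Lambda$ act minimally and expansively on a Cantor set $X$, preserving a probability measure. Then $\A(\Lambda,X)$ has Property FW if and only if all graphs of germ type are one-ended and the action has no cusp.
\end{introthm}

Distinct points $x,x'$ are \emph{homoclinic} if the distance between $gx$ and $gx'$ tends to $0$ as $g\to\infty$ in $\Lambda$.

\begin{introcor}\label{c-abelian}
Let a finitely generated abelian group $\Lambda$ act freely, minimally and expansively on a Cantor set $X$. Then $\A(\Lambda,X)$ has Property FW if and only if $\Lambda$ has rank at least $2$ and $X$ has no homoclinic pair.
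\end{introcor}

The second condition cannot be dropped. If $\Z^2$ acts freely on the circle by rotations and the circle is cut along one orbit, then the two copies of a cut point are homoclinic.

Theorem \ref{t-criterion} is modelled on \cite[Theorem 4.8]{MNZ}, which treats branch groups whose groups of germs are finite. Both proofs start from the theorem on direct products in \cite{MNZ}. We show that the assumption on germs can be removed for branch groups too.

\begin{introthm}\label{t-branch}
Let $G\le\aut(T)$ be a finitely generated branch group. Suppose that $G$ acts faithfully on $G/H$ and that this Schreier graph has more than one end. Then there is $\xi\in\partial T$ such that $H\le G_\xi$, the index of $H$ in $HG^0_\xi$ is finite, and $G/H$ has as many ends as $G/HG^0_\xi$. Consequently $G$ has Property FW if and only if it is just-infinite and all graphs of germ type for its action on $\partial T$ are one-ended.
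\end{introthm}

For Theorem \ref{t-main} we need an action that satisfies Theorem \ref{t-criterion} and whose full group grows slowly. We build its graphs by repeatedly substituting a gadget made of two long Schreier graphs of the Grigorchuk group, joined at one end. As in Laakso's spaces \cite{Laa}, each substitution doubles the number of disjoint routes across a tile, and this eliminates finite cuts. It costs only a constant factor in the growth estimate, which the contraction along the long segments absorbs. A colouring of Toeplitz type makes the action expansive.

\subsection*{Organization of the paper}
Section \ref{s-prelim} fixes terminology. Theorem \ref{t-criterion}, Corollary \ref{c-abelian} and Theorem \ref{t-fp} are proved in Section \ref{s-full}, and Theorem \ref{t-branch} in Section \ref{s-branch}. Section \ref{s-growth} proves Theorem \ref{t-main}, and Section \ref{s-embedding} proves Theorem \ref{t-embedding}.

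\section{Preliminaries on commensurating actions}\label{s-prelim}

Let $A$ be a commensurated subset of a $G$-set $Y$. The function $\nu_A(g)=|gA\triangle A|$ is subadditive, and it is bounded exactly when $A$ is transfixed \cite{BPP}. An orbit $O$ of a subgroup $H\le G$ is \emph{cut} if $O\cap A$ and $O\setminus A$ are non-empty, and \emph{split} if both are infinite. If $O$ is infinite and not split, its \emph{side} is whichever of $A$ and $Y\setminus A$ contains all but finitely many of its points. We use the following facts freely.
\begin{itemize}
\item A finitely generated subgroup has finitely many cut orbits, since each of them meets $sA\triangle A$ for some generator $s$.
\item If $O$ is an infinite unsplit orbit of $H$, then $gO$ is an infinite unsplit orbit of $gHg^{-1}$ with the same side.
\item An infinite orbit contained in an unsplit orbit of a larger subgroup is unsplit and has the same side.
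\end{itemize}

By \cite[Theorem 3.1]{MNZ}, if a product $H_1\times H_2$ of finitely generated groups acts transitively with a Schreier graph that has at least two ends, then one factor has finite image or the whole image is virtually abelian. Finitely generated virtually abelian groups are residually finite, so we obtain the following.

\begin{lemma}\label{l-product}
Let $H_1,H_2\le G$ be commuting finitely generated subgroups without proper subgroups of finite index. Every split orbit of $H_1H_2$ is fixed pointwise by $H_1$ or by $H_2$.
\end{lemma}

In this situation each $H_i$-orbit is a point or is infinite. Moreover, if $H_i$ fixes one point of an $H_1H_2$-orbit, it fixes all of them.

\section{Commensurating actions of alternating full groups}\label{s-full}

\subsection{Definitions and preliminaries}
Let a finitely generated group $\Lambda$ act on a Cantor set $X$. We assume that the action is \emph{minimal} (orbits are dense) and \emph{expansive} (for some $\delta>0$, any two distinct points can be moved to distance more than $\delta$). The \emph{full group} $[[\Lambda]]$ consists of the homeomorphisms that agree locally with elements of $\Lambda$.

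A \emph{multisection} of degree $r$ is given by a non-empty clopen set $V$ and elements $g_1,\dots,g_r\in\Lambda$ such that the \emph{components} $g_iV$ are disjoint. It defines a copy of $\Alt(r)$ in $[[\Lambda]]$, in which $\pi$ sends $g_ix$ to $g_{\pi(i)}x$ for $x\in V$ and fixes all other points. The non-trivial elements obtained for $r=3$ are called \emph{$3$-cycles}. For $U\subset X$ open, let $\A(U)$ be the group generated by the $3$-cycles supported in $U$. We put $G=\A(\Lambda,X)=\A(X)$.

Subdividing $V$ writes a $3$-cycle as a product of commuting $3$-cycles with small components. By minimality, after a fine enough subdivision each of the resulting multisections can be enlarged by further components inside a prescribed non-empty open set.

\begin{lemma}\label{l-full}
\begin{enumerate}[label=(\alph*)]
\item If two open sets $U,U'$ intersect, then $\A(U)$ and $\A(U')$ generate $\A(U\cup U')$.
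\item The groups $\Lambda$ and $G$ have the same germs.
\item $G^0_x=\A(X\setminus\{x\})$ for every $x\in X$.
\item If $U$ is clopen and non-empty, then $\A(U)$ is infinite, simple and finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to consider a $3$-cycle whose components each lie in $U$ or in $U'$, and whose multisection can be enlarged by components $4,5$ in $U\cap U'$. The cycles $(i\,4\,5)$, $i=1,2,3$, lie in $\A(U)\cup\A(U')$ and generate $\Alt(5)$.

(b) A germ with distinct source and target is the germ of a $3$-cycle, and any other germ is a product of two such germs.

(c) We first claim that $3$-cycles $c,c'$ with the same germ at a point $z$ lie in the same left coset of $\A(X\setminus\{z\})$. If they fix $z$, both belong to this group. Otherwise, subdividing and discarding factors, we can shrink their components containing $z$ to any common small neighbourhood of $z$ without changing the cosets. If $c^2z\ne c'^2z$, we may then assume that $c=(1\,2\,3)$ and $c'=(1\,2\,4)$ in a multisection whose first component contains $z$. Then $c^{-1}c'$ is a $3$-cycle on the other components. If $c^2z=c'^2z$, compare both with a third $3$-cycle. This proves the claim.

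Let $g=t_n\cdots t_1\in G_x^0$, where the $t_i$ are $3$-cycles, and put $x_i=t_i\cdots t_1x$. Choose $z$ in the orbit of $x$, distinct from $x_0,\dots,x_n$, and let $H=\A(X\setminus\{z\})$. Choose $3$-cycles $c_0,\dots,c_n$ such that $c_0z=x$, the germ of $c_i$ at $z$ is that of $t_i\cdots t_1c_0$, and $c_n=c_0$. Since $c_{i-1}Hc_{i-1}^{-1}=\A(X\setminus\{x_{i-1}\})$, the claim shows that $t_ic_{i-1}H$ depends only on the germ of $t_i$ at $x_{i-1}$ and the germ of $c_{i-1}$ at $z$. If $x_i=x_{i-1}$, this coset is $c_{i-1}H=c_iH$. Otherwise a single $3$-cycle $c$ has both germs, and the coset is $c^2H=c_iH$. Hence $gc_0H=c_0H$, that is, $g\in\A(X\setminus\{x\})$. The reverse inclusion is clear.

(d) The group $\A(U)$ contains $\Alt(r)$ for all $r$. It is the alternating full group of the restriction to $U$ of the groupoid of germs, and this restriction is minimal. By \cite[Theorems 1.1 and 1.2]{Nek-simple}, $\A(U)$ is therefore simple, and it is finitely generated provided that the restriction is expansive. This means that there are finitely many compact open bisections whose products form a basis of its topology.

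Choose a clopen partition $X=W_0\sqcup\dots\sqcup W_r$ with $W_0=U$, and $h_i\in\Lambda$ with $h_iW_i\subset U$ and $h_0=1$. Restrict the elements of a finite symmetric generating set of $\Lambda$ to the atoms of a clopen partition of mesh less than $\delta$, so fine that each restriction $s$ maps a subset of some $W_i$ into some $W_j$. By expansivity, the products of these restrictions form a basis of the groupoid of germs. A non-empty product that begins and ends in $U$ equals the product of the corresponding maps $h_jsh_i^{-1}$. These maps are the required bisections.
\end{proof}

By (b) and compactness, each element of either of the groups $\Lambda$, $G$ agrees with elements of the other on the atoms of a finite clopen partition. This has two consequences. First, the $\Lambda$-sets and the $G$-sets of germ type are the same sets, namely the quotients of the set of germs at a point by subgroups of its group of germs, and they have the same commensurated subsets. Second, a family satisfying (C1) satisfies (C2) if and only if it is commensurated by $G$, because all but finitely many of its members lie within atoms of any given clopen partition.

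\begin{lemma}\label{l-cusp}
Every cusp $\K$ contains infinitely many $\Lambda$-translates of one of its members.
\end{lemma}

\begin{proof}
By expansivity, the orbit of any $K\in\K$ contains a set of diameter more than $\delta$. So finitely many orbits are contained in $\K$. Finitely many are cut by $\K$, and $\K$ is infinite.
\end{proof}

\subsection{The criterion}
The proof attaches a closed subset of $X$ to each point of a multi-ended Schreier graph. A related description of confined subgroups of full groups is due to Matte Bon \cite{MB}.

\begin{proof}[Proof of Theorem \ref{t-criterion}]
Let $\mu$ be an invariant probability measure. It is non-atomic, has full support and is preserved by $G$.

Suppose that $G$ has Property FW. By the remarks above, the graphs of germ type are one-ended. If $\K$ were a cusp, it would be transfixed by $G$, so the $G$-orbit of some member $K\ne X$ would satisfy (C1). This orbit is infinite, since $K$ is not invariant and $G$ is infinite and simple. Therefore $\mu(K)=0$. Pick distinct $x,x'\in K$ and a clopen set $U$ containing $x'$ but not $x$. The sets $gK$, $g\in\A(U)$, contain $x$ and meet $U$, so there are finitely many of them by (C1). Their union is a closed null set containing $\A(U)x'$, which is dense in $U$. This is impossible.

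Conversely, suppose that $G$ acts transitively on $Y$ and commensurates an infinite set $A$ with infinite complement. We will find a multi-ended graph of germ type or a cusp.

\smallskip
\emph{Step 1: for every $\varepsilon>0$, some $\A(U)$ with $U$ clopen and $\mu(U)<\varepsilon$ has a split orbit.}
Suppose not, and call a clopen set small if its measure is less than $\varepsilon/2$. By subdivision, $G$ is generated by finitely many groups $\A(U_i)$ with $U_i$ small: take the unions of three atoms of a fine partition. In particular every $y\in Y$ is moved by some $\A(U_i)$. If $U,U'$ are small and both $\A(U)$ and $\A(U')$ move $y$, then the two orbits are infinite and lie in the unsplit orbit $\A(U\cup U')y$. So they have the same side. By transitivity this side does not depend on $y$, and we may assume that it is $Y\setminus A$. Then $A$ is covered by the finitely many cut orbits of the groups $\A(U_i)$, and meets each in a finite set. This is a contradiction.

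\smallskip
\emph{Step 2: the support of a point.}
Let $\U(y)$ be the family of clopen sets $U$ such that $\mu(U)<1/2$ and $\A(X\setminus U)$ fixes $y$. If $\mu(U)<1/2$ and $\A(U)y$ is split, then $U\in\U(y)$ by Lemmas \ref{l-product} and \ref{l-full}(d). By Step 1 and transitivity, every $\U(y)$ contains sets of arbitrarily small measure. It is closed under finite intersections by Lemma \ref{l-full}(a), and does not contain $\varnothing$. Hence
\[K(y)=\bigcap_{U\in\U(y)}U\]
is closed and non-empty. We have $K(gy)=gK(y)$, and by compactness $\A(X\setminus K(y))$ fixes $y$.

If a clopen set $U$ meets $K(y)$, then $\A(U)$ moves $y$. Indeed, choose $U'\in\U(y)$ with $\mu(U')<\mu(U)$, so that $U$ meets $X\setminus U'$. If $\A(U)$ fixed $y$, Lemma \ref{l-full}(a) would give $U'\setminus U\in\U(y)$.

If $K(y)=\{x\}$, then $G_x^0\le G_y\le G_x$ by Lemma \ref{l-full}(c). So $Y$ is of germ type and we are done. We may thus assume that every $K(y)$ has at least two points.

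\smallskip
\emph{Step 3: construction of a cusp.}
Say that a clopen set $U$ \emph{separates} $y$ if both $U$ and $X\setminus U$ meet $K(y)$. In that case $\A(U)y$ and $\A(X\setminus U)y$ are infinite. By Lemma \ref{l-product} they lie in an unsplit orbit of the product, so they have a common side. This side does not depend on $U$. Indeed, let $U'$ also separate $y$. Replacing $U'$ by its complement if necessary, we can assume that $U\cap U'$ meets $K(y)$. Then the infinite orbit $\A(U\cap U')y$ lies in both $\A(U)y$ and $\A(U')y$. By transitivity the side does not depend on $y$ either, and we may assume that it is $Y\setminus A$.

As in Step 1, it follows that a given clopen set separates only finitely many points of $A$. Applying this to the atoms of a fine partition, we see that for each $\varepsilon>0$ only finitely many $y\in A$ have $\operatorname{diam}K(y)\ge\varepsilon$. So $\K=\{K(y):y\in A\}$ is infinite and satisfies (C1). It is commensurated by $G$ because $A$ is. Thus it is a cusp.
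\end{proof}

\begin{proof}[Proof of Corollary \ref{c-abelian}]
There is an invariant probability measure. Every graph of germ type is the Cayley graph of $\Lambda$, which is one-ended exactly when the rank is at least $2$. Assume that this is so. The translates of a homoclinic pair form a cusp. Conversely, let $\K$ be a cusp and let $K$ be given by Lemma \ref{l-cusp}. Some sequence of translates of $K$ shrinks to a point. The stabilizer of $K$ preserves each translate, so it fixes that point and is trivial. Hence $\{g:gK\in\K\}$ is an infinite commensurated subset of $\Lambda$, and is therefore cofinite. By (C1), any two points of $K$ are homoclinic.
\end{proof}

\subsection{A finitely presented example}
We recall the group from \cite[\S2]{OAI}. Let $\mathcal O=\Z[\frac{1+\sqrt5}2]$, and let $\lambda$ be a large power of $\frac{1+\sqrt5}2$. A line in $\R^2$ is \emph{allowable} if one of the forms $x$, $y$, $y-\lambda x$, $x-\lambda y$ is constant on it with value in $\mathcal O$. The vectors of $\mathcal O^2$ parallel to an allowable line are dense in its direction. Let $X$ be the Stone space of the Boolean algebra of polygonal subsets of $\R^2/\Z^2$ with allowable sides, taken up to their boundaries. The group $(\mathcal O/\Z)^2\cong\Z^2$ acts freely and minimally on this Cantor set by translations. The map $\pi\colon X\to\R^2/\Z^2$ sending an ultrafilter to its limit is continuous and equivariant.

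Let $\Lambda=(\mathcal O/\Z)^2\times\Z/m\Z$ act on $X\times\Z/m\Z$. In our notation, $A_m=\A(\Lambda,X\times\Z/m\Z)$. The main theorem of \cite{OAI} is proved by showing that, for suitable $\lambda$ and $m$, this group is infinite, finitely presented, simple and amenable. We fix such a choice.

\begin{proof}[Proof of Theorem \ref{t-fp}]
We check the hypotheses of Corollary \ref{c-abelian}. Take a clopen partition on whose atoms the elements of a finite symmetric generating set of $A_m$ agree with elements of $\Lambda$. Suppose that $x\ne x'$ and that $gx,gx'$ lie in a common atom for every $g\in\Lambda$. Then each element of $A_m$ moves $x$ and $x'$ by the same element of $\Lambda$. But some $3$-cycle fixes $x$ and moves $x'$, contradicting freeness. So the action is expansive.

It remains to exclude a homoclinic pair $x,x'\in X$. Translations of the torus are isometries, so $\pi(x)=\pi(x')$. Choose a small coordinate rectangle $R\subset\R^2$ with allowable sides whose interior contains a lift of this point. Since $x\ne x'$, there is a half-plane $P$ with allowable boundary such that the clopen set $R\cap P$ contains $x$ but not $x'$. For every sufficiently short $v\in\mathcal O^2$ parallel to $\partial P$, the same clopen set contains $x+v$ but not $x'+v$. There are infinitely many such $v$ modulo $\Z^2$, so the pair is not homoclinic.
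\end{proof}

\section{Branch groups}\label{s-branch}

Let $T$ be a spherically homogeneous rooted tree and $G\le\aut(T)$. For a vertex $v$, let $\rist(v)$ be the subgroup supported on the subtree below $v$, and $G_v^0$ the subgroup fixing that subtree pointwise. The group $G$ is \emph{branch} if it is transitive on each level and $\prod_{|v|=n}\rist(v)$ has finite index for all $n$. If $G$ is also finitely generated, then so is each $\rist(v)$. So is $G_v^0$, since it contains $\prod_{|u|=|v|,\,u\ne v}\rist(u)$ with finite index.

\begin{proof}[Proof of Theorem \ref{t-branch}]
We use \cite[Lemma 4.9]{MNZ}, which, as noted there, needs no assumption on germs. It gives a ray $\xi=(v_n)$ such that $H\le G_\xi$ and $H$ contains a finite index subgroup of $\rist(u)$ for every vertex $u$ off the ray whose parent is on it. Hence $H\cap G^0_{v_n}$ has finite index in $G^0_{v_n}$. Since $H$ normalizes $G^0_{v_n}$, the sets $H_n=HG^0_{v_n}$ are subgroups. They increase to $HG_\xi^0$, and the covering $p_n\colon G/H\to G/H_n$ has finite degree $d_n$.

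Let $A\subset G/H$ be commensurated. The fibre of $p_n$ through $gH$ is an orbit of $G^0_{gv_n}$. There are finitely many such groups and each is finitely generated, so only finitely many fibres are cut. Thus $A$ differs by a finite set from $p_n^{-1}(A_n)$ for some commensurated $A_n\subset G/H_n$. Pulling back is therefore an isomorphism between the Boolean algebras of commensurated sets modulo finite sets. So $G/H$ and $G/H_n$ have the same number of ends.

Now fix an infinite $A$ with infinite complement. Both $A_n$ and its complement contain a ray, so $G/H_n$ contains a bi-infinite simple path with one tail in each. Its $d_n$ lifts are disjoint, and each contains an edge from $A$ to its complement. The number of such edges is finite and independent of $n$. Hence $(d_n)$ is bounded, and $H_n=HG_\xi^0$ for large $n$.

For the last assertion, recall that proper quotients of branch groups are virtually abelian \cite{Gri-branch}, and that an infinite virtually abelian quotient excludes Property FW \cite{Cor-survey}. If $G$ is just-infinite, then every infinite transitive action is faithful and the first part applies.
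\end{proof}

\section{A simple group of intermediate growth}\label{s-growth}

Let $B=\{1,b,c,d\}$ be the Klein four-group, let $F=\langle a\mid a^2\rangle*B$, and put $\nuke=\{1,a,b,c,d\}$. Schreier graphs of $F$ are taken with respect to $a,b,c,d$. A \emph{trajectory} of a word $s_L\cdots s_1$ is a sequence $x,s_1x,s_2s_1x,\dots,s_L\cdots s_1x$.

\subsection{Crossings of Grigorchuk segments}
The group $F$ acts transitively on $\{0,1\}^N$ through the first Grigorchuk group. The element $a$ changes the first digit, and
\[b(0v)=0a(v),\quad c(0v)=0a(v),\quad d(0v)=0v,\]
\[b(1v)=1c(v),\quad c(1v)=1d(v),\quad d(1v)=1b(v).\]
The points fixed by all of $B$ are $p=1^N$ and $q=1^{N-1}0$.

Let $u$ be a word in $a,b,c,d$. A \emph{switch} of $u$ is a pair of consecutive letters exactly one of which is $a$. A \emph{crossing} is a segment of a trajectory of $u$ in $\{0,1\}^N$ that joins $p$ and $q$, in either direction, and meets them only at its ends. Let $\sw(u)$ be the number of switches, and $\cro_N(u)$ the total number of crossings over all trajectories. The next lemma is a form of Bartholdi's contraction inequality \cite{Bar}; see \cite{BE-growth,BNZ} for close variants.

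\begin{lemma}\label{l-crossing}
For $N\ge2$ we have $\cro_N(u)\le32\,\eta^N\sw(u)$.
\end{lemma}

\begin{proof}
Put $\|1\|=0$, $\|a\|=1-\eta^3$, $\|b\|=\eta^3$, $\|c\|=1-\eta^2$ and $\|d\|=1-\eta$. Since $\|b\|=\|c\|+\|d\|$, this weight is subadditive on $B$. For $\beta\in B$, let $\beta_0\in\{1,a\}$ and $\beta_1\in B$ be the elements by which $\beta$ acts after the digits $0$ and $1$. The equation for $\eta$ gives
\[\|\beta_0\|+\|\beta_1\|\le\eta(\|a\|+\|\beta\|).\]
Call a word \emph{alternating} if it is empty or has the form $a\beta a\beta'\cdots a$, where the syllables from $B$ may be trivial. Its weight is the sum of the weights of its syllables. Since $B$ fixes $p$ and $q$, the number of crossings is unchanged if we multiply adjacent syllables from $B$, or delete one at an end of a word.

Let $w$ be alternating, and fix the first digit $i$ of the starting point. The syllables from $B$ are met with first digit alternately $0$ and $1$, and act on the remaining digits by $\beta_0$ or $\beta_1$ accordingly. Delete the trivial $\beta_0$, multiply adjacent syllables from $B$, and delete those at the ends. This gives an alternating word $w_i$, and $\|w_0\|+\|w_1\|\le\eta\|w\|$. Erasing the first digit sends $p,q$ to the corresponding points of $\{0,1\}^{N-1}$. Hence $\cro_N(w)\le\cro_{N-1}(w_0)+\cro_{N-1}(w_1)$. As $\cro_1(w)\le2\|w\|/\|a\|$, induction gives $\cro_N(w)\le2\eta^{N-1}\|w\|/\|a\|$.

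For $N\ge2$ we have $ap\ne q$. So a word without switches has no crossings. Also, replacing a maximal run $a^j$ in $u$ by $a$ or $a1a$, according to the parity of $j$, does not change the number of crossings. If $\sw(u)\ge1$, we can thus replace $u$ by an alternating word of weight at most $3(\sw(u)+1)\le6\sw(u)$. Finally, $12/(\eta\|a\|)<32$.
\end{proof}

\subsection{The action}
Fix integers $N_k\ge24$, $k\ge1$, and put
\[\theta_k=\prod_{j=1}^k64\,\eta^{N_j}.\]
Since $\eta<2^{-3/10}$, we have $\theta_{k+1}\le\theta_k/2$.

The alphabet $\Sigma_k$ consists of two copies of $\{0,1\}^{N_k}$, called \emph{arms}, and two more letters $m_1,m_2$. Let $p_i,q_i$ be the copies of $p,q$ in the $i$th arm. Omitting $k$ from the notation, put
\[M=\{m_1,m_2\},\qquad P=\{p_1,p_2\},\qquad Q=\{q_1,q_2\}.\]
Let $a$ fix $M$ pointwise and act on the arms as above. Let $B$ act simply transitively on $Q\cup M$, and as above on the other letters. Define \emph{sections} by $a|_x=a$ for $x\in M$, by $\beta|_x=\beta$ for $\beta\in B$ and $x\in P$, and by $s|_x=1$ for all other $s\in\nuke$ and $x\in\Sigma_k$. For any $F$-set $Z$, the formula
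\begin{equation}\label{e-recursion}
s(x,z)=(sx,s|_xz)\qquad(s\in\nuke)
\end{equation}
makes $\Sigma_k\times Z$ an $F$-set. Let $V_k=\Sigma_1\times\dots\times\Sigma_k$. By iteration, $F$ acts on $V_k$, and on $V_k\times Z$ by $g(v,z)=(gv,g|_vz)$, where $g|_v\in F$ does not depend on $Z$.

The $i$th \emph{lane} of $\Sigma_k$ is the $i$th arm together with $m_i$. A lane of $V_k$ is a product of lanes. The $2^k$ lanes partition $V_k$, and each meets both $M^k$ and $P^k$.

\begin{lemma}\label{l-connected}
Let $Z$ be a transitive $F$-set. The sets $V_k\times\{z\}$, for $z\in Z$, and $E\times Z$, for $E$ a lane, span connected subgraphs of $V_k\times Z$. In particular, for all $v,v'\in V_k$ and $h\in F$ there is $g\in F$ with $gv=v'$ and $g|_v=h$.
\end{lemma}

\begin{proof}
Edges of $V_k$ other than loops have trivial section. The $a$-edges of $Z$ lift at every point of $M^k$, and the $B$-edges at every point of $P^k$. So if $E\subset V_k$ is connected and meets $M^k$ and $P^k$, and $E'\subset Z$ is connected, then $E\times E'$ is connected. Each alphabet and each of its lanes is connected. By induction, so are $V_k$ and its lanes, and the first assertion follows. For the second, take $Z=F$.
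\end{proof}

For a letter $x$ and a \emph{colour} $t\in\{0,1\}$, let
\[\varphi(x,t)=\begin{cases}t&\text{if }x\in Q,\\1&\text{if }x=m_1,\\0&\text{otherwise.}\end{cases}\]
Let $X_k$ be the space of sequences $(t_k,x_{k+1},t_{k+1},x_{k+2},\dots)$ with $x_j\in\Sigma_j$, $t_j\in\{0,1\}$ and $t_{j-1}=\varphi(x_j,t_j)$. The \emph{colour} of such a point is $t_k$. We have $X_{k-1}=\Sigma_k\times X_k$, so the space $X=X_0$ equals $V_k\times X_k$ for every $k$. It is a Cantor set. A basis of its topology is given by the \emph{cylinders of level $k$}, $k\ge0$:
\[[v,t]=\{(v,z): z\in X_k\text{ has colour }t\},\qquad v\in V_k.\]

Let $a$ act on $X_k$ by acting on the first letter outside $M$, and let $B$ act on the first letter outside $P$. If this letter is $x_j$, the colour $t_{j-1}$ is recomputed and nothing else changes. If there is no such letter, the point is fixed. Since $\varphi(x,\cdot)$ is constant for $x\in M\cup P$, this is a well-defined continuous action of $F$, and it satisfies \eqref{e-recursion}. We put
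\[G=\A(F,X).\]

\begin{prop}\label{p-FW}
The group $G$ is infinite, simple and finitely generated, and has Property FW.
\end{prop}

\begin{proof}
We check the conditions of Theorem \ref{t-criterion}; the other assertions then follow from Lemma \ref{l-full}(d).

\emph{Minimality and the measure.} By Lemma \ref{l-connected}, the first $k+1$ letters of a point can be changed at will. Making them $vm_1$ or $vm_2$ brings the point into $[v,1]$ or $[v,0]$. So the action is minimal. For the product of the uniform measures, almost every sequence of letters has infinitely many letters outside $Q$, and so determines its colours. The resulting measure on $X$ is invariant because $F$ permutes each $V_k$.

\emph{Expansivity.} We show that any two distinct points can be moved into different cylinders of level $0$. Suppose that they are first distinguished at level $k\ge1$. Write them as $(v,x,z)$ and $(v,x',z')$ with $v\in V_{k-1}$. By Lemma \ref{l-connected} and induction on $k$, it suffices to move $(x,z)$ and $(x',z')$ to points of $X_{k-1}$ of different colours. If $x=x'$, then $z,z'$ have different colours, and we move $x$ to $q_1$ with trivial section. If $x\ne x'$, we move $x$ to $m_1$, and then apply $a$ if the image of $x'$ lies in $Q$. The resulting colours are $1$ and $0$.

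\emph{Graphs of germ type.} Let $F_\xi^0\le H\le F_\xi$, and let $A\subset F/H$ be commensurated. Let $\partial$ be the finite set of endpoints of the edges leaving $A$. Choose $k$ with $2^k>|\partial|$, and let $v\in V_k$ be the prefix of $\xi$. The stabilizer of $(v,1)$ in the transitive $F$-set $V_k\times F$ lies in $F^0_\xi$. So there is an equivariant surjection $V_k\times F\to F/H$ commuting with the projections to $V_k$. The images of the $2^k$ sets $E\times F$, for $E$ a lane, are disjoint and connected. One of them misses $\partial$, and after passing to the complement of $A$ we may assume that it misses $A$. It meets the image of every connected set $V_k\times\{h\}$. Hence every point of $A$ is within distance $|V_k|$ of $\partial$, and $A$ is finite. Thus the infinite graph $F/H$ is one-ended.

\emph{Cusps.} Suppose that $\K$ is a cusp, and take $K$ as in Lemma \ref{l-cusp}. It has translates of arbitrarily small diameter, and $F$ permutes each $V_k$, so all points of $K$ have the same letters. Therefore $K=\{\xi,\xi'\}$, where all but finitely many of the common letters lie in $Q$, and the colours are eventually $0$ for $\xi$ and eventually $1$ for $\xi'$. An element of $F$ changes finitely many coordinates of a point, so the stabilizer of $K$ is $F_\xi$. By the previous paragraph, all but finitely many translates of $K$ lie in $\K$. But changing finitely many letters gives infinitely many translates with all letters in $Q$. Each of them meets both cylinders of level $0$, contradicting (C1).
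\end{proof}

\subsection{Counting switches}
The estimates below adapt the counting of traverses in \cite{Nek-pal,BNZ} and of inverted orbits in \cite{BE-growth}.

Call $s\in[[F]]$ \emph{$k$-tame} if on each cylinder $[v,t]$ of level $k$ it is given by a \emph{rule}
\[(v,z)\mapsto(v',hz),\qquad v'\in V_k,\ h\in\nuke.\]
We call $h$ the section of the rule. A $k$-tame element is $(k+1)$-tame: if the rule above is the one on $[v,\varphi(x,t)]$, then the rule on $[vx,t]$ is $(v,x,z)\mapsto(v',hx,h|_xz)$. Once rules have been chosen at one level, we use the derived rules at all higher levels. A derived rule with non-trivial section has $x\in M\cup P$, so it is the same for both colours $t$.

For a $k$-tame $s$, the rules for colour $0$ define a permutation $v\mapsto v'$ of $V_k$. Indeed, if $z\in X_k$ begins with $p_1$, then $hz$ has colour $0$ for all $h\in\nuke$. If the rules at $v_1,v_2$ have the same target $v'$ and sections $h_1,h_2$, then $s(v_1,h_1z)=(v',z)=s(v_2,h_2z)$, so $v_1=v_2$.

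Let $w=s_L\cdots s_1$ be a word in $k$-tame elements. Starting at $v\in V_k$ and always applying the rules for colour $0$, we obtain a \emph{model trajectory} of level $k$. Exactly one model trajectory passes through a given vertex at a given time. Let $w_v$ be the word formed by the non-trivial sections met along the one starting at $v$, and put
\[\tau_k(w)=\sum_{v\in V_k}\sw(w_v).\]

\begin{lemma}\label{l-switch}
We have $\tau_{k+1}(w)\le64\,\eta^{N_{k+1}}\tau_k(w)$.
\end{lemma}

\begin{proof}
Consider a model trajectory $(v_j,x_j)$ in $V_k\times\Sigma_{k+1}$. At a step with section $a$ the last letter is in $M$, and at a step with section $b$, $c$ or $d$ it is in $P$. So between the two steps of a switch, $x_j$ follows a path in $\Sigma_{k+1}$ joining $M$ and $P$. The $i$th arm is attached to the rest of $\Sigma_{k+1}$ only at $q_i$. Hence, for some $i$, the path has a segment inside the $i$th arm that joins $p_i$ and $q_i$ and meets them only at its ends.

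Along this segment $\varphi(x_j,0)=0$. So $v_j$ follows a model trajectory of level $k$, and $x_j$ is moved by its sections. These moves agree with the action on $\{0,1\}^{N_{k+1}}$, since the only modified edges leave the arm. We have thus assigned to each switch at level $k+1$ an index $i\in\{1,2\}$ and a crossing of some $w_v$, $v\in V_k$. These data determine the time interval of the segment and the positions $(v_j,x_j)$ on it. They therefore determine the model trajectory of level $k+1$ and the switch. So $\tau_{k+1}(w)\le2\sum_v\cro_{N_{k+1}}(w_v)$, and Lemma \ref{l-crossing} applies.
\end{proof}

The generators of $F$ are $0$-tame, with rules independent of the colour. For a word of length $\ell$ in them, Lemma \ref{l-switch} gives $\tau_k\le\theta_k\ell$. A word without switches represents an element of $\nuke$. Therefore, for $g\in F$,
\begin{equation}\label{e-nucleus}
\theta_k|g|<1\quad\Longrightarrow\quad g|_v\in\nuke\text{ for all }v\in V_k.
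\end{equation}
In particular every element of $[[F]]$ is $k$-tame for all large $k$.

\subsection{Bounding the growth}
Let $S\subset[[F]]$ be finite and symmetric, with $1\in S$. The \emph{inverted orbit} of $\xi\in X$ under a word $w=s_L\cdots s_1$ is the set $\{(s_j\cdots s_1)^{-1}\xi:0\le j\le L\}$ of starting points of the trajectories that visit $\xi$. Let $I(L)$ be its maximal size over all $\xi$ and all words of length $L$ in $S$.

\begin{prop}\label{p-growth}
There is a constant $C$, depending on $S$ and the sequence $(N_k)$, such that the following hold for all $L,n\ge1$ and $k\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $C\theta_kL<1$, then every element of $S^L$ is $(k+1)$-tame.
\item $I(L)\le C(|V_k|+\theta_kL)$.
\item If $C\theta_{n-1}L<1$, then $\log|S^L|\le C\,2^nI(L)\log|V_n|\cdot\max_{j\le n}|\Sigma_j|$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $k_0$ and $r$ such that each $s\in S$ is $k_0$-tame and agrees on each cylinder of level $k_0$ with an element of $F$ of length at most $r$. Let $w=s_L\cdots s_1$ be a word in $S$.

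(a) For $C$ large, the assumption forces $k\ge k_0$ and $\theta_krL<1$. Let $g\in F$ have length at most $rL$. By \eqref{e-nucleus}, $g(v,x,z)=(gv,hx,h|_xz)$ on $V_k\times\Sigma_{k+1}\times X_{k+1}$, with $h=g|_v\in\nuke$. Either $h|_x=1$ or $hx\notin Q$. In both cases $g$ maps each cylinder $[vx,t]$ into a single cylinder of level $k$. By induction on $j$, the element $s_j\cdots s_1$ therefore agrees on each cylinder of level $k+1$ with an element of $F$ of length at most $rj$. Now apply \eqref{e-nucleus} again.

(b) Since $I(L)\le L+1$, we may assume $k>k_0$. A trajectory of $w$ in $X=V_k\times X_k$ projects to a path in the Schreier graph $X_k$, with steps labelled by sections. Delete the steps labelled $1$. Each switch of the resulting word takes place at a vertex of $X_k$.

We claim that a segment of this path whose switches all take place at vertices of colour $1$ has diameter at most $5$. A vertex of colour $1$ has first letter in $Q\cup M$. The components of the subgraph spanned by the vertices with first letter in $Q\cup M$ are the sets $(Q\cup M)\times\{z,az\}$, $z\in X_{k+1}$, and these have diameter at most $3$. A stretch without switches stays in one orbit of $\langle a\rangle$ or of $B$, so has diameter at most $1$. Hence all the switches lie in one component, and the claim follows.

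Let $\xi=(v,z)$, and let $\Omega$ be the ball of radius $6$ about $z$ in $X_k$. At most $|\Omega||V_k|$ trajectories project entirely into $\Omega$. By the claim, any other trajectory through $\xi$ has a switch at a vertex $z'\in\Omega$ of colour $0$. Between the two steps of this switch it follows the rules for colour $0$. The two steps themselves have non-trivial sections, so their rules do not depend on the colour. The switch is thus one of those counted by $\tau_k(w)$, and together with $z'$ it determines the trajectory. So the inverted orbit has at most $|\Omega|(|V_k|+\tau_k(w))$ points. Finally $|\Omega|\le5^6$, and $\tau_k(w)\le|V_{k_0}|L\,\theta_k/\theta_{k_0}$ by Lemma \ref{l-switch}.

(c) Call a cylinder of level $k\ge k_0$ \emph{singular} if some $s\in S$ has a non-trivial section on it. Its letters after position $k_0$ then all lie in $M$ or all lie in $P$, so there are $O(2^k)$ singular cylinders of level $k$. Each $s\in S$ maps a non-singular cylinder onto a cylinder of the same colour by replacing its prefix. Call a cylinder \emph{good} if the successive letters of $w$ carry it through non-singular cylinders only, and \emph{bad} otherwise. On a good cylinder, $w$ is a prefix replacement.

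Fix $z_0,z_1\in X_k$ of colours $0,1$. If $[v,t]$ is bad, then $(v,z_t)$ lies in the inverted orbit of $(u,z_t)$ for some singular $[u,t]$. So there are $O(2^kI(L))$ bad cylinders of level $k$.

Start from the partition into cylinders of level $k_0$, and keep subdividing bad cylinders of level less than $n$. A cylinder of level $k$ contains at most $2|\Sigma_{k+1}|$ cylinders of the next level. We end with $O(2^nI(L)\max_{j\le n}|\Sigma_j|)$ cylinders, each good or of level $n$. By (a), $w$ is given by a rule on each of them. There are at most $20|V_n|^2$ choices for a cylinder of level at most $n$ together with a rule on it, and the list of these choices determines the element represented by $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Take $N_k=k+23$, and let $S$ generate $G$. With $\ell_k=N_1+\dots+N_k\ge k^2/2$, we have
\[|V_k|=2^{\ell_k}e^{O(k)},\qquad\theta_k=\eta^{\ell_k}e^{O(k)}.\]
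Let $k$ be minimal with $(2/\eta)^{\ell_k}\ge L$. Then $k=O(\sqrt{\log L})$ and $\eta^{\ell_k}L\le2^{\ell_k}\le L^\alpha e^{O(k)}$. So Proposition \ref{p-growth}(b) gives $I(L)\le L^\alpha e^{O(\sqrt{\log L})}$. Part (c) applies with some $n=O(\sqrt{\log L})$, and gives $\log|S^L|\le L^\alpha e^{O(\sqrt{\log L})}$.

For $g\in G$, the same estimate for $S=\{1,g,g^{-1}\}$ gives an $L$ with $I(L)\le L$. Then every $g$-orbit in $X$ has at most $L$ points, so $g$ has finite order. The remaining properties are in Proposition \ref{p-FW}. An infinite finitely generated torsion group is not virtually nilpotent, so the growth is superpolynomial by Gromov's theorem.
\end{proof}

\section{Embeddings in groups with Property FW}\label{s-embedding}

A wreath product with non-trivial lamps over an infinite orbit does not have Property FW; see \cite{LS}. We avoid this obstruction by placing lamps on Cantor sets of measure zero instead of on points.

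Keep the notation of \S\ref{s-growth}, with an arbitrary sequence $N_k\ge24$. Let $R=\{ap_1,ap_2\}$, a set of letters disjoint from $M\cup P\cup Q$. For $v\in V_k$, the \emph{piece} $Z_v\subset X$ of level $k$ consists of the points with prefix $v$ whose later letters all lie in $R$. It is the disjoint union of two pieces of level $k+1$. In particular $Z=Z_\varnothing$ is the union of the $2^k$ pieces $Z_v$, $v\in R^k$. Elements of $\nuke$ have trivial sections at the letters of $R$, so
\begin{equation}\label{e-pieces}
\text{a $k$-tame element maps each $Z_{vx}$, $v\in V_k$, $x\in R$, onto a piece of level $k+1$.}
\end{equation}
By Lemma \ref{l-connected}, $G$ contains the increasing sequence of groups $\Alt(V_k)$, acting by prefix replacement.

Let $\Gamma$ be a group. For $\gamma\in\Gamma$ and $E\subset X$, let $\gamma_E\in\Gamma^X$ be the function equal to $\gamma$ on $E$ and to $1$ elsewhere. Let $\Gamma_E=\{\gamma_E:\gamma\in\Gamma\}$, and write $\gamma_v,\Gamma_v$ when $E=Z_v$. The groups $\Gamma^{V_k}=\prod_{v\in V_k}\Gamma_v$ increase with $k$. Their union $\mathcal L$ is $G$-invariant by \eqref{e-pieces}. We define
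\[W(\Gamma)=\mathcal L\rtimes G.\]

\subsection{Property FW}
\begin{prop}\label{p-lampFW}
If $\Gamma$ is finitely generated and has no proper subgroup of finite index, then $W(\Gamma)$ is finitely generated and has Property FW.
\end{prop}

\begin{proof}
Let $S_\Gamma$ be a finite symmetric generating set of $\Gamma$. If $E\subset Z$ is a union of pieces of level $k\ge1$, then $E=Z\cap gZ$ for some $g\in\Alt(V_k)$, and
\[[\gamma_Z,\,g\gamma'_Zg^{-1}]=[\gamma,\gamma']_E.\]
The group $\Gamma$ is perfect. So each $\sigma_E$, $\sigma\in S_\Gamma$, is a product of $G$-conjugates of the elements $\sigma'_Z$, $\sigma'\in S_\Gamma$, with a number of factors independent of $E$ and $k$. In particular these elements and $G$ generate $W(\Gamma)$.

Let $A$ be a commensurated subset of a $W(\Gamma)$-set. By Proposition \ref{p-FW}, we may assume that $A$ is $G$-invariant. Then $\nu_A(\sigma_E)\le C$ for all $\sigma$ and $E$ as above, with $C$ independent of $k$.

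Let $H_k=\prod_{v\in R^k}\Gamma_v$. If an $H_k$-orbit $O$ is cut, then some $\sigma_v$, with $\sigma\in S_\Gamma$ and $v\in R^k$, does not preserve $A\cap O$. Since $\sigma_{E\sqcup Z_v}=\sigma_E\sigma_v$, the same is true of $\sigma_E$ for at least half of the unions $E\subset Z$ of pieces of level $k$. Averaging over $E$ shows that $H_k$ has at most $2C|S_\Gamma|$ cut orbits. The group $\Alt(R^k)\le\Alt(V_k)$ permutes them. From now on $k$ is large, so it preserves each of them. Hence every factor $\Gamma_v$ of $H_k$ acts on each cut orbit non-trivially, and thus with infinite orbits. By Lemma \ref{l-product}, no $H_k$-orbit is split.

For a subgroup $H$ without split orbits, let $D(H)$ be the set of points whose $H$-orbit is infinite and which do not belong to its side. The set $D_k=D(H_k)$ is finite, and the previous paragraph shows that $D(\Gamma_v)=D_k$ for all $v\in R^k$. Also $D(gHg^{-1})=gD(H)$ for $g\in G$.

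Consider the sets $E$ that are unions of $2^{j-k}$ pieces of level $j$, for some $j\ge k$. Two disjoint such sets are carried by an element of some $\Alt(V_j)$ to two pieces of level $k$ in $Z$, and any two such sets are disjoint from a third. So $D(\Gamma_E)=D_k$ for all of them. It follows that $A\triangle D_k$ is invariant under $\Gamma^{V_k}$. It also follows that the finite set $D_k$ is invariant under the infinite simple group $\bigcup_j\Alt(V_j)$, which therefore fixes it pointwise.

We claim that $D_{k+1}\subset D_k$. Let $y\in D_{k+1}$ and $v\in R^k$. The conjugates of $\Gamma_v$ under $\Alt(V_{k+1})$ generate $\Gamma^{V_{k+1}}$, by taking commutators as above. So if $\Gamma_v$ fixed $y$, then $H_{k+1}$ would fix $y$, which it does not. Thus $\Gamma_vy$ is infinite. It lies in $H_{k+1}y$ and has the same side, so $y\in D_k$.

The sets $D_k$ are therefore eventually equal to some $D$, and $A\triangle D$ is $\mathcal L$-invariant. Hence $\nu_A\le2|D|$ on $W(\Gamma)=\mathcal LG$, and $A$ is transfixed.
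\end{proof}

\subsection{Growth}
\begin{prop}\label{p-lampgrowth}
Let $\Gamma$ be a finitely generated group of subexponential growth. For a suitable sequence $(N_k)$, all finitely generated subgroups of $W(\Gamma)$ have subexponential growth.
\end{prop}

\begin{proof}
The quantity $\Phi(\varepsilon)=\log\sum_{\gamma\in\Gamma}e^{-\varepsilon|\gamma|}$ is finite for every $\varepsilon>0$. We take $(N_k)$ constant on consecutive blocks of $100$ indices, and choose the values inductively. For the $i$th block, let $N$ be its value, and put
\[j=100(i-1),\qquad n=100i,\qquad L=2^{20N}.\]
Below, $C_i$ denotes a sufficiently large number depending only on $\Gamma$, $i$ and the earlier blocks. Since $\eta<2^{-3/10}$, we have
\[|V_{j+15}|+\theta_{j+15}L\le C_i2^{16N},\qquad\theta_{n-2}L\le C_i2^{-9N},\]
\[\max_{k\le n}|\Sigma_k|\le C_i2^N,\qquad\log|V_n|+\Phi(4^{-n})\le C_iN.\]
Choose $N$ so large that $2^nC_i^3N2^{-3N}\le1/i$. This defines the sequence.

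Let $S\ni1$ be a finite symmetric generating set of $G$. Every finitely generated subgroup of $W(\Gamma)$ lies in the group generated by
\[\widetilde S=S\cup\{\sigma_v:\sigma\in S_\Gamma,\ v\in V_{k_1}\}\]
for some $k_1$. From now on, implied constants are independent of $i$, and $i$ is large. By Proposition \ref{p-growth}, the elements of $S^L$ are $(n-1)$-tame, $I(L)=O(C_i2^{16N})$, and $\log|S^L|=O(L/i)$.

An element of $\widetilde S^L$ has the form $fs_1\cdots s_L$, where $s_l\in S$ and $f$ is a product of at most $L$ functions $\sigma_E$ with $E=s_1\cdots s_lZ_v$ and $v\in V_{k_1}$. For each $\xi$, the points $s_1\cdots s_l\xi$ form an inverted orbit. So by \eqref{e-pieces}, $f$ belongs to $\Gamma^{V_n}$ and is supported on at most $J=|V_{k_1}|2^nI(L)$ pieces of level $n$. The lengths of its values on these pieces sum to at most $2^nL$. For any $\varepsilon>0$, the number of such functions is at most
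\[|V_n|^J\exp\big(J\Phi(\varepsilon)+\varepsilon2^nL\big).\]
For $\varepsilon=4^{-n}$, the logarithm of this bound is $O(L/i)$. Thus $\frac1L\log|\widetilde S^L|\to0$ along the chosen radii. By submultiplicativity, the growth is subexponential.
\end{proof}

\subsection{The embedding}
\begin{proof}[Proof of Theorem \ref{t-embedding}]
Let $\mathcal C$ be the class of finitely generated amenable groups, or that of finitely generated groups of subexponential growth. The given countable group embeds in some $\Gamma_0\in\mathcal C$, by \cite{OO} in the first case and by \cite[Theorem A]{BE-imbed} in the second. For each $\Gamma\in\mathcal C$ we can choose $(N_k)$ so that all finitely generated subgroups of $W(\Gamma)$ lie in $\mathcal C$. In the first case the sequence from Theorem \ref{t-main} works, and in the second we use Proposition \ref{p-lampgrowth}. By Proposition \ref{p-lampFW}, it now suffices to embed $\Gamma_0$ in a group $\Gamma\in\mathcal C$ without proper subgroups of finite index.

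Let $\Delta_m$ be the kernel of the homomorphism $\Gamma_0^m\to\Gamma_0^{\mathrm{ab}}$ that multiplies the coordinates. The group $\Gamma_0$ embeds in $\Delta_m$ for all large $m$ (compare \cite{BE-imbed}). Indeed, choose $e_1,\dots,e_r\in\Gamma_0$ projecting to a basis of $\Gamma_0^{\mathrm{ab}}$ modulo torsion, with coordinates $\pi_i\colon\Gamma_0\to\Z$. Take the homomorphism
\[\gamma\mapsto(\gamma,e_1^{-\pi_1(\gamma)},\dots,e_r^{-\pi_r(\gamma)}),\]
repeat it as many times as the order of the torsion subgroup of $\Gamma_0^{\mathrm{ab}}$, and pad with trivial coordinates.

Fix $k$ with $m=|V_k|$ large, and fix $v\in V_k$. Let $\Gamma\le W(\Gamma_0)$ be generated by $G$ and the conjugates $\sigma_vG\sigma_v^{-1}$, $\sigma\in S_{\Gamma_0}$. It belongs to $\mathcal C$. Being generated by infinite simple groups, it has no proper subgroup of finite index. Since $\Alt(V_k)\le G$, it contains $\sigma_u\sigma_{u'}^{-1}$ for all distinct $u,u'\in V_k$. The subgroup generated by these elements projects onto each factor of $\Gamma_0^{V_k}$, and contains
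\[[\sigma,\rho]_u=[\sigma_u\sigma_{u'}^{-1},\,\rho_u\rho_{u''}^{-1}]\]
for $\sigma,\rho\in S_{\Gamma_0}$ and distinct $u,u',u''$. So it contains $[\Gamma_0,\Gamma_0]^{V_k}$, and passing to the abelianization shows that it equals $\Delta_m$. Hence $\Gamma$ contains a copy of $\Gamma_0$.
\end{proof}

\end{document}
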